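# Binary black holes in circular orbits: existence, regularity on the throats and failure of the isometry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gourgoulhon, Grandclément and Bonazzola reduced the description of a black hole binary in circular orbit to five elliptic equations, with a lapse that vanishes on two throats. Their problem has been regarded as overdetermined, and their numerical solutions violate the momentum constraint. We prove that it has exact solutions. At any separation, the Dirichlet condition on the shift already forces the extrinsic curvature to be smooth up to the throats, so no correction of the shift is needed. For any mass ratio and all large separations we construct a locally unique solution. The virial condition then selects exactly one positive orbital frequency, and this frequency obeys Kepler's law. The same holds when the throats are required to be marginally trapped, and for irrotational as well as corotating holes. Finally, the normal component of the extrinsic curvature has a non-zero dipole on each throat, of third order in the velocity. These solutions therefore have no isometric second sheet, which proves a conjecture of Cook on the branch connected to the Newtonian limit.

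## I. Background and motivation

Initial data for an orbiting pair of black holes are commonly obtained by asking the geometry to be approximately stationary in a rotating frame. Gourgoulhon, Grandclément and Bonazzola [1,2] (hereafter GGB) implemented this idea with the five equations of Isenberg and of Wilson and Mathews [3]. These are the conformally flat, maximal case of the extended conformal thin-sandwich system [4]. GGB took two isometric sheets joined at spherical throats, on which the lapse $N$ and the shift $\beta$ vanish. They fixed the angular velocity $\Omega$ by equating the ADM and Komar masses.

The extrinsic curvature is a derivative of $\beta$ divided by $N$. It is finite on the throats only if $\partial_r\beta$ vanishes there along with $\beta$, which looks like twice the number of conditions that an elliptic equation allows. GGB enforced both by adding a corrective term to the shift, and accepted a small violation of the momentum constraint. Cook [5] argued that $\partial_r\beta$ is unlikely to vanish, and conjectured that no regular isometric solution exists. Later papers describe the shift as overdetermined [6] and the constraint violation as unavoidable [7]. Numerical work moved to the horizon boundary conditions of Cook and Pfeiffer, with a positive lapse [7,8]. The comparison of the two masses is still in use [9].

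On the mathematical side, Maxwell and Dain [10], Dain, Jaramillo and Krishnan [11], and Holst and Meier [12] solved the four constraints with horizon boundaries. Gluing gives data with several prescribed masses and momenta [13]. These results do not include the lapse equation and do not select an orbit. Ref. [11] points out that a Dirichlet condition on the shift loses the sign information on which the usual existence proofs depend. The five-equation system can also have several solutions for the same data [14]. To our knowledge, no existence theorem for an orbiting black hole binary has been published in this framework, with either set of boundary conditions.

Our starting point is that the shift equation is singular where $N=0$. If $h$ is the distance to the throat, its radial part is $\partial_h(h^{-1}\partial_h\beta)=0$. The solutions are $1$ and $h^2$, not $1$ and $h$, so one boundary condition removes both the value and the slope. What remains overdetermined is a single scalar condition, on the second derivative of the radial shift, which the isometry requires. We compute its failure.

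The problem is stated in Sec. II. Regularity on the throats is proved in Sec. III and existence in Sec. IV. Section V determines the orbital velocity, and Sec. VI treats the isometry. Section VII summarizes the results and their limits.

## II. Formulation

### A. Einstein equations

Let $S_1,S_2$ be disjoint Euclidean spheres with radii $a_k$ and centers $c_k$, where $c_2-c_1=d\,e_x$. Let $\mathcal E$ be their closed exterior. We write $r_k=|x-c_k|$ and $n=(x-c_k)/r_k$, and $k'$ denotes the index other than $k$. We also set
$$
m_k=2a_k,\qquad m=m_1+m_2,\qquad \mu=m_1m_2/m,\qquad c=(m_1c_1+m_2c_2)/m .
$$
All derivatives, norms and surface elements are Euclidean.

The 3-metric is $\Psi^4\delta_{ij}$ and the extrinsic curvature is $K_{ij}=\Psi^{-2}A_{ij}$. With $\Phi=N\Psi$, the five equations of Ref. [1] read
$$
A=\frac w2L\beta,\qquad w=\frac{\Psi^7}{\Phi},\qquad (L\beta)_{ij}=\partial_i\beta_j+\partial_j\beta_i-\frac23\delta_{ij}\,\partial_l\beta_l, \tag{1}
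$$
$$
\operatorname{div}A=0, \tag{2}
$$
$$
\Delta\Psi=-\frac18\Psi^{-7}|A|^2,\qquad \Delta\Phi=\frac78\Phi\Psi^{-8}|A|^2 . \tag{3}
$$

### B. Boundary conditions

On $S_k$ we impose
$$
\Phi=0,\qquad \beta=(1-\lambda_k)\,\Omega\,e_z\times(x-c_k), \tag{4}
$$
$$
\partial_r\Psi+\frac{\Psi}{2a_k}=-\frac\sigma4\Psi^{-3}A_{rr}. \tag{5}
$$
Here $\lambda_1,\lambda_2$ are fixed real numbers and $\sigma\in\{0,1\}$.

The choice $\sigma=0$, $\lambda_k=1$ is the GGB problem, with minimal and corotating throats. For $\sigma=1$, Eq. (5) says that the outgoing null expansion vanishes, and we have the conditions of Ref. [7] with zero lapse. The value $\lambda_k=0$ is the irrotational prescription of that reference.

At infinity we require
$$
\Psi\to1,\qquad\Phi\to1,\qquad B:=\beta-U-\Omega\,e_z\times(x-c)\to0 . \tag{6}
$$
The constant vector $U$ lies in the $xy$ plane and fixes the position of the rotation axis. We have $LB=L\beta$, and on $S_k$
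$$
B=-\zeta_k,\qquad \zeta_k=V_k+\lambda_k\Omega\,e_z\times(x-c_k),\qquad V_k=U+\Omega\,e_z\times(c_k-c). \tag{7}
$$
As parameter we use $v=(U,s)\in\mathbb R^3$, with $s=\Omega d$. The velocities $V_k$ satisfy
$$
\sum m_kV_k=mU,\qquad \sum m_k|V_k|^2=m|U|^2+\mu s^2 . \tag{8}
$$

Fix $\alpha\in(0,1)$. We call a solution *admissible* if it has the following properties:

1. The fields are $C^2$ in the interior of $\mathcal E$, and $\Phi>0$ there.
2. Up to the throats, $\Psi$ and $\Phi$ are $C^{1,\alpha}$, $\Psi>0$, and $\beta$ is Lipschitz.
3. On the throats, $\partial_r\Phi>0$.

We do not assume that $A$ is bounded. Its continuity will follow from Eqs. (1), (2) and (4) alone, and this gives a meaning to Eq. (5) when $\sigma=1$.

### C. Global quantities

The ADM mass, Komar mass and irreducible masses are
$$
M=-\frac1{2\pi}\oint_\infty\partial_r\Psi,\qquad M_{\rm Kom}=\frac1{4\pi}\oint_\infty\partial_rN,\qquad M^{\rm irr}_k=\Big(\frac1{16\pi}\oint_{S_k}\Psi^4\Big)^{1/2}.
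$$
The binding energy is $E=M-M_1^{\rm irr}-M_2^{\rm irr}$.

If $Y$ is a conformal Killing vector, then $A(Y,\cdot)$ is divergence-free by Eq. (2). The total linear and angular momenta can therefore be evaluated on the throats:
$$
\mathbf P=\frac1{8\pi}\sum_k\oint_{S_k}A(n,\cdot),\qquad J=\frac1{8\pi}\sum_k\oint_{S_k}A\big(n,e_z\times(x-c)\big). \tag{9}
$$
A circular orbit is defined by
$$
\mathbf P=0,\qquad M_{\rm Kom}=M . \tag{10}
$$
The second condition is the virial prescription of GGB. The first locates the axis when the masses are unequal.

## III. Regularity on the throats

**Theorem 1.** *For any $d>a_1+a_2$ and any $v$, every admissible solution is smooth up to the throats, and so is its extrinsic curvature. Moreover $B+\zeta_k=O((r_k-a_k)^2)$, and the trace-free tangential part of $K$ vanishes on $S_k$.*

In the corotating case this gives $\partial_r\beta=0$ on the throats. These are the conditions that the corrective term of Refs. [1,2] was introduced to enforce. Round spheres are umbilic, so the theorem also shows that the throats are shear-free.

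### A. Reduction to a half-space

A Möbius transformation maps a neighborhood of a point of $S_k$ to the half-space $h>0$. We use coordinates $(y^1,y^2,h)$ and tangential indices $a,b$. In these coordinates the 3-metric is again conformal to the Euclidean one. Hence Eqs. (1)–(3) and (5) keep their form, with $1/a_k$ replaced by $0$.

Let $X$ be the image of $B+\zeta_k$. It solves the case $F=0$ of
$$
\operatorname{div}(gT+F)=0,\qquad T:=h^{-1}LX,\qquad X|_{h=0}=0, \tag{11}
$$
where $g=hw/2$ is positive and $C^{0,\alpha}$. Later we shall need a general symmetric trace-free $F$. The form of Eq. (11) is preserved by Möbius maps in that case too, since $LX$ transforms by a pointwise rotation.

Let $D_R=(-R,R)^2\times(0,R)$ and $\|T\|_R^2=R^{-4}\int_{D_R}h|T|^2$. We say that $X$ has *finite energy* if it lies in $H^1(D_R)$, vanishes at $h=0$, and has $\|T\|_R<\infty$.

### B. A weighted Korn inequality

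On a bounded Lipschitz domain of $\mathbb R^3$ one has $\|X\|_{H^1}\le C(\|X\|_{L^2}+\|LX\|_{L^2})$ [15]. No non-zero conformal Killing vector vanishes on an open piece of a plane. By compactness and scaling, it follows that $\int_{D_t}|\nabla X|^2\le C\int_{D_t}|LX|^2$ for fields that vanish at $h=0$, with $C$ independent of $t$.

Covering the slab $D_R\cap\{h<t\}$ by translates of $D_t$ gives the same inequality on that slab. We now use $h^{-1}=R^{-1}+\int_h^Rt^{-2}dt$ and Hardy's inequality, and obtain
$$
\int_{D_R}\big(h^{-3}|X|^2+h^{-1}|\nabla X|^2\big)\le C\int_{D_R}h^{-1}|LX|^2 . \tag{12}
$$

Let $\vartheta_\epsilon(h)$ be a cutoff equal to $0$ for $h<\epsilon$ and to $1$ for $h>2\epsilon$. By Eq. (12), $\vartheta_\epsilon X\to X$ in energy. Therefore Eq. (11) may be tested against any finite-energy field that vanishes on $\partial D_R$. Testing against $\vartheta^2X$, where $0\le\vartheta\le1$ is a cutoff, gives
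$$
\int h^{-1}|L(\vartheta X)|^2\le C\int h^{-1}|\nabla\vartheta|^2|X|^2+C\int_{\operatorname{supp}\vartheta}h|F|^2 . \tag{13}
$$

A Lipschitz solution has $|X|\le Ch$. If we include the factor $\vartheta_\epsilon$ in $\vartheta$, the right side of Eq. (13) stays bounded as $\epsilon\to0$. The shift of an admissible solution thus has finite energy near each point of the throats.

### C. The boundary estimate

Let $\mathcal C=\{h^{-1}L(h^2b):b\in\mathbb R^3\}$. This is the space of constant symmetric trace-free matrices whose tangential block is a multiple of the identity.

**Lemma 1.** *Let $g>0$ and $F$ belong to $C^{0,\alpha}(\overline D_1)$, and let $X$ be a finite-energy solution of Eq. (11). Then*
$$
\|T\|_{C^{0,\alpha}(\overline D_{1/2})}\le C\big(\|T\|_1+\|F\|_{C^{0,\alpha}}\big),
$$
*where $C$ depends only on $\alpha$, $\min g$ and $\|g\|_{C^{0,\alpha}}$. The boundary values of $T$ lie in $\mathcal C$, and $|X|+h|\nabla X|=O(h^2)$.*

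Estimates of this kind were proved by Dong and Phan and by Dong and Jeon [16], for operators whose quadratic form controls the whole gradient pointwise. The form $|LX|^2$ does not do so. We therefore give a proof, by the Campanato method that they also use.

*Step 1: the case $g=1$, $F=0$.* Tangential difference quotients of $X$ are again solutions. By Eqs. (12) and (13), all tangential derivatives of $X$ have finite energy on smaller boxes. The bounds below hold for these derivatives too, with constants proportional to $\|T\|_1$.

Sobolev's inequality in $y$ and the Cauchy–Schwarz inequality in $h$ give $X=O(h)$. In components,
$$
\begin{aligned}
&\partial_hT_{hi}=-\partial_aT_{ai},\qquad T_{ab}=-\tfrac12\delta_{ab}T_{hh}+h^{-1}\big(\partial_aX_b+\partial_bX_a-\delta_{ab}\operatorname{div}_yX\big),\\
&\partial_hX_a=hT_{ha}-\partial_aX_h,\qquad \partial_hX_h=\tfrac34hT_{hh}+\tfrac12\operatorname{div}_yX .
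\end{aligned}\tag{14}
$$
Since $\partial_aT\in L^2(h\,dh)$, the first equation gives $T_{hi}=O(1+|\ln h|^{1/2})$. The second extends this bound to all of $T$. Integrating the first equation again shows that $T$ is bounded.

The last two equations now give $\partial_hX=O(h)$ and $X=O(h^2)$. Then the first two show that $\partial_hT$ is bounded. So $T$ is Lipschitz on $\overline D_{1/2}$, with boundary values in $\mathcal C$.

*Step 2: freezing the coefficients.* Center the boxes at a boundary point $p$. Dividing by a constant and subtracting a constant from $F$, we may assume $g(p)=1$ and $F(p)=0$. Put
$$
\mathfrak e(R)=\min_{T_0\in\mathcal C}\|T-T_0\|_R,\qquad \nu(R)=\|T\|_R+[F]_\alpha .
$$
By the Lax–Milgram theorem there is a finite-energy field $Y$ that vanishes on $\partial D_R$ and solves
$$
\operatorname{div}(h^{-1}LY)=-\operatorname{div}\big((g-1)T+F\big).
$$
It satisfies $\|h^{-1}LY\|_R\le CR^\alpha\nu(R)$. For every $b$, Step 1 applies to $X-Y-h^2b$ after scaling. For $\tau\le1/2$ we obtain
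$$
\mathfrak e(\tau R)\le C_0\tau\,\mathfrak e(R)+C_\tau R^\alpha\nu(R),\qquad \nu(\tau R)\le\nu(R)+\tau^{-2}\mathfrak e(R).
$$
The second inequality holds because the minimizing $T_0$ is an orthogonal projection of $T$, and the norm of a constant does not depend on $R$.

Choose $\tau$ with $C_0\tau\le\tau^{(1+\alpha)/2}$. Set $R_j=\tau^j/4$ and $\nu_j=\max_{i\le j}\nu(R_i)$. Iterating the first inequality gives $\mathfrak e(R_j)\le CR_j^\alpha\nu_j$. The second then gives $\nu_{j+1}\le(1+CR_j^\alpha)\nu_j$, so $\nu_j$ is bounded.

The minimizers therefore converge to some $T_p=h^{-1}L(h^2b_p)$. With $\Lambda=\|T\|_1+\|F\|_{C^{0,\alpha}}$, we have $\|T-T_p\|_R\le C\Lambda R^\alpha$. Comparing overlapping boxes gives $|T_p-T_{p'}|\le C\Lambda|p-p'|^\alpha$.

*Step 3: interior points.* The field $X-h^2b_p$ solves Eq. (11) with source $F-F(p)+(g-g(p))T_p$. Apply the interior Schauder estimate for elliptic systems [17] on the ball of radius $t/2$ centered at height $t$ above $p$. Using Eq. (12) on $D_{2t}$, we find on the concentric half-ball
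$$
|T-T_p|+t^\alpha[T]_\alpha+t^{-1}|\nabla(X-h^2b_p)|\le C\Lambda t^\alpha .
$$
At heights bounded away from zero the interior estimate applies directly. Together with Step 2, this proves the lemma. ∎

### D. Smoothness

Lemma 1 gives every assertion of Theorem 1 except smoothness.

Suppose that the tangential derivatives of order at most $j$ are $C^{1,\alpha}$ for $\Psi,\Phi$ and $C^{0,\alpha}$ for $T$. This is true for $j=0$. The Dirichlet problem for $\Phi$ shows that its tangential derivatives of order at most $j$ are $C^{2,\alpha}$. Hence $g=h\Psi^7/(2\Phi)$ has $j+1$ tangential derivatives in $C^{0,\alpha}$.

Applying Eq. (13) and Lemma 1 to difference quotients of $\partial_y^jX$ gives the same for $T$. The $C^{1,\alpha}$ estimate for the Neumann problem of $\Psi$ completes the induction. Thus tangential derivatives of all orders exist.

For the normal derivatives, suppose that $T$ is $C^j$ and $\Psi,\Phi$ are $C^{j+1}$, together with all their tangential derivatives. Equation (3) makes $\Psi,\Phi$ of class $C^{j+2}$, so $g$ is $C^{j+1}$. The last two equations of (14) show that $X$, and then $X/h$, are $C^{j+1}$. Here we use that $h^{-1}\int_0^htT\,dt$ has one more derivative than $T$.

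The constraint $\partial_h(gT_{hi})=-\partial_a(gT_{ai})$ and the formula for $T_{ab}$ then show that $T$ is $C^{j+1}$. This proves Theorem 1. ∎

## IV. Solution of the five equations

From now on $a_k,\lambda_k,\sigma,\alpha$ are fixed and $d$ is large. The constants in $O(\cdot)$ and $\lesssim$ do not depend on $d$ or $v$.

### A. Function spaces and the static solution

Let $\rho=\min(r_1,r_2)$, and put
$$
|f|_j=\sup_{x\in\mathcal E}\rho(x)^j\big(|f(x)|+\rho(x)^\alpha[f]_{\alpha,x}\big).
$$
The Hölder seminorm is taken over the points of $\mathcal E$ within distance $\rho(x)/2$ of $x$. We use three Banach spaces. The first consists of symmetric trace-free tensors and the other two of scalars:
$$
\|F\|_{\mathcal X}=\|F\|_{L^2}+|F|_{3/2},\qquad \|f\|_{\mathcal Y}=|f|_1+|\nabla f|_2,\qquad \|Z\|_{\mathcal Z}=\|Z\|_{L^1}+\sup\rho^3|Z| .
$$

**Lemma 2.** *Let $Z\in\mathcal Z$. Prescribe on the throats either $f=q\in C^{1,\alpha}$ or $\partial_rf+f/(2a_k)=q\in C^{0,\alpha}$. Then $\Delta f=Z$ has a unique solution in $\mathcal Y$, and $\|f\|_{\mathcal Y}\lesssim\|Z\|_{\mathcal Z}+\|q\|$.*

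*Proof.* The Newtonian potential of $Z$ obeys this bound. To see this, use the supremum norm within distance $3\rho(x)/4$ of $x$ and the $L^1$ norm outside.

It remains to add a decaying harmonic function. By Green's formula, any such function splits uniquely as $f_1+f_2$, with $f_k$ decaying and harmonic outside $S_k$. For a single sphere both boundary problems are uniquely solvable, with Schauder estimates [17]. Indeed, the Robin operator multiplies the harmonic of degree $l$ by $-(l+\frac12)/a_k\neq0$. The data that $f_k$ induces on $S_{k'}$ are smaller than its own by a factor $O(1/d)$. A Neumann series therefore inverts the coupled problem. ∎

The flux of such an $f$ at infinity exists and is $O(\|f\|_{\mathcal Y})$.

For $v=0$ we have the Misner–Lindquist solution [18], with $A=0$ and harmonic $\Psi_0,\Phi_0$. Lemma 2 gives, with remainders in $\mathcal Y$,
$$
\Psi_0=1+\sum_k\Big(1+\frac{a_{k'}}d\Big)\frac{a_k}{r_k}+O(d^{-2}),\qquad
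\Phi_0=1-\sum_k\Big(1-\frac{a_{k'}}d\Big)\frac{a_k}{r_k}+O(d^{-2}), \tag{15}
$$
because the explicit terms satisfy the boundary conditions up to $O(d^{-2})$.

The weight $w_0=\Psi_0^7/\Phi_0$ is at least $1$. The weight of an isolated hole is
$$
w_k=\frac{(1+u)^7}{1-u},\qquad u=\frac{a_k}{r_k}.
$$
By Eq. (15), $w_0/w_k-1=O(1/r_{k'})$ in the region $r_{k'}\ge2a_{k'}$. The same bound holds for its scaled Hölder seminorm.

### B. The momentum constraint

Let $\mathcal H$ be the space of fields $X\in L^6$ that vanish on the throats and have $\nabla X\in L^2$ and $\int w_0|LX|^2<\infty$. For such fields
$$
\int|LX|^2=2\int|\nabla X|^2+\frac23\int(\operatorname{div}X)^2 .
$$
So $\int w_0|LX|^2$ is a Hilbert norm that controls $\|\nabla X\|_{L^2}$, uniformly in $d$. Compactly supported fields are dense, by Sec. III B and a cutoff at infinity.

For $F\in\mathcal X$, the Lax–Milgram theorem gives a unique $X\in\mathcal H$ with $\operatorname{div}(\frac12w_0LX+F)=0$. It satisfies $\int w_0|LX|^2\le4\|F\|_{L^2}^2$. Define $\mathcal SF=\frac12w_0LX$.

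Near the throats we apply Lemma 1. Elsewhere we apply the interior Schauder estimate, on balls of radius comparable to $\rho$, to $X$ minus its mean. This yields
$$
\|\mathcal SF\|_{\mathcal X}\lesssim\|F\|_{\mathcal X},\qquad \mathcal SF=0\ \text{ if }\operatorname{div}F=0 . \tag{16}
$$

To account for the boundary values (7), we use the divergence-free tensors of Bowen and York [19], centered at $c_k$:
$$
\begin{aligned}
A^C_k[V]&=\frac{3a_k^2}{2r_k^4}\big[V\otimes n+n\otimes V+(\mathbb 1-5n\otimes n)\,V\!\cdot n\big],\\
A^-_k[V]&=\frac{3}{2r_k^2}\big[V\otimes n+n\otimes V-(\mathbb 1-n\otimes n)\,V\!\cdot n\big]+A^C_k[V].
\end{aligned}
$$
Put $V_\perp=V-(V\cdot n)n$, and take units with $a_k=1$. The radial and mixed components are
$$
A^-:\ \ 3(u^2-u^4)\,V\!\cdot n,\ \ \tfrac32(u^2+u^4)V_\perp;\qquad\quad A^C:\ \ -3u^4\,V\!\cdot n,\ \ \tfrac32u^4V_\perp . \tag{17}
$$
The tangential blocks are multiples of the identity. The tensor $A_k^-[V]$ has momentum $V$ and no angular momentum about $c_k$. Its radial component vanishes on $S_k$.

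Now set $B_k=-V_k+b_r(V_k\cdot n)n+b_tV_{k\perp}$, where
$$
b_r=\frac{(1-u)^3}{(1+u)^5},\qquad b_t=\frac{(1-u)^2(1+u+u^2)}{(1+u)^6}.
$$
This field equals $-V_k$ on $S_k$ and decays as $1/r_k$. In the same units, differentiation gives
$$
\frac{db_r}{dr}-\frac{b_r-b_t}r=\frac{9(u^2-u^4)}{w_k},\qquad \frac{db_t}{dr}+\frac{b_r-b_t}r=\frac{6(u^2+u^4)}{w_k}.
$$
The radial component of $LB_k$ is $\frac43V_k\cdot n$ times the first expression. The mixed component is $V_{k\perp}$ times the second. Therefore $\frac12w_kLB_k=m_kA_k^-[V_k]$.

Let $\vartheta_k$ be a cutoff equal to $0$ for $r_k\le2a_k$ and to $1$ for $r_k\ge3a_k$. Define
$$
\bar B=\vartheta_2B_1+\vartheta_1B_2-\sum_k(1-\vartheta_k)\lambda_k\Omega\,e_z\times(x-c_k),\qquad \bar A=\sum_km_kA_k^-[V_k].
$$
Then $\bar B$ satisfies Eq. (7), $\operatorname{div}\bar A=0$, and
$$
\bar A':=\tfrac12w_0L\bar B=\bar A+O(|v|/d)\quad\text{in }\mathcal X . \tag{18}
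$$
Indeed, the terms produced by the cutoffs are $O(|v|/d)$ and are supported in $r_k\le3a_k$. The remaining terms are $O(|v|\,r_k^{-2}r_{k'}^{-1})$, and this function has $\mathcal X$ norm $O(|v|/d)$.

Consider next a weight $w=(1+\chi)w_0$ with $|\chi|_0$ small. Write $B=\bar B+X$ with $X\in\mathcal H$, and put $Y=\frac12w_0LX$. Then $A=(1+\chi)(Y+\bar A')$, and Eq. (2) is equivalent to
$$
Y=\mathcal S\big(\chi Y+(1+\chi)\bar A'\big).
$$
Multiplication by $\chi$ has norm $O(|\chi|_0)$ on $\mathcal X$. So a Neumann series gives a solution that is linear in $v$ and analytic in $\chi$. It is the only solution with $X\in\mathcal H$, by coercivity. Equations (16) and (18) give
$$
A=\bar A+O\big(|v|(d^{-1}+|\chi|_0)\big)\quad\text{in }\mathcal X . \tag{19}
$$

### C. Solution scheme

**Theorem 2.** *There are $d_0,\delta,\varepsilon>0$ with the following property. For $d\ge d_0$ and $|v|\le\varepsilon$, the problem (1)–(6) has exactly one admissible solution with*
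$$
\|\Psi-\Psi_0\|_{\mathcal Y}+\|\Phi-\Phi_0\|_{\mathcal Y}\le\delta,\qquad\nabla B\in L^2 .
$$
*The map $v\mapsto(\Psi-\Psi_0,\Phi-\Phi_0,A)\in\mathcal Y\times\mathcal Y\times\mathcal X$ extends holomorphically to a complex ball. The radius of the ball and the bound of the map are independent of $d$.*

*Proof.* Take $(\Psi-\Psi_0,\Phi-\Phi_0)$ in the ball of radius $2\delta$ of the complexified space $\mathcal Y\times\mathcal Y$, with $\Phi=0$ on the throats. Near $S_k$ we have
$$
\frac{\Phi-\Phi_0}{r_k-a_k}=\int_0^1\partial_r(\Phi-\Phi_0)\big(a_k+t(r_k-a_k)\big)\,dt .
$$
It follows that $|\Phi/\Phi_0-1|_0\lesssim\delta$. Thus $\chi=w/w_0-1$ is small and depends analytically on $(\Psi,\Phi)$. Section IV B then provides $A$, with $\|A\|_{\mathcal X}\lesssim|v|$.

Insert these fields in the right sides of Eqs. (3) and (5). Here $|A|^2$ means $A_{ij}A_{ij}$, which lies in $\mathcal Z$. Solving by Lemma 2 gives a new pair $(\Psi-\Psi_0,\Phi-\Phi_0)$.

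This map is analytic and is bounded by $C|v|$. By Cauchy's estimate, for small $\varepsilon$ it is a contraction of the ball of radius $\delta$. Its fixed point is analytic in $v$, and is real when $v$ is real.

The fixed point is smooth in the interior by elliptic regularity. Its shift is Lipschitz up to the throats by Lemma 1. The remaining admissibility conditions hold because $\Psi/\Psi_0$ and $\Phi/\Phi_0$ are close to $1$.

Conversely, any solution as in the statement has $B-\bar B\in\mathcal H$, by Sec. III B. It is therefore this fixed point. ∎

These data are asymptotically flat in the usual sense. For fixed $d$ we have $\Psi-1=O(r^{-1})$ and $\nabla\ln w=O(r^{-2})$. In the equation $\operatorname{div}LB=-LB\cdot\nabla\ln w$ the source is then $O(r^{-7/2})$. Convolution with the fundamental solution gives $B=O(r^{-1})$ and $K=O(r^{-2})$.

## V. Determination of the orbital velocity

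### A. Expansion in the velocities

A superscript $(j)$ will denote the homogeneous part of degree $j$ in $v$. By Theorem 2, the sum of the parts of degree at least $j$ is $O(|v|^j)$, uniformly in $d$.

Equation (19) gives $A^{(1)}=\bar A+O(|v|/d)$. On the throats $\bar A_{rr}=O(|v|/d^2)$. Equations (3)–(5) and (19) then imply
$$
\Psi^{(1)}=O(|v|/d),\qquad\Phi^{(1)}=0,\qquad A^{(2)}=O(|v|^2/d). \tag{20}
$$

At second order, the boundary term in Eq. (5) is $O(|v|^2/d)$. The sources in Eq. (3) equal the sum of the sources of two isolated holes, up to $O(|v|^2/d)$ in $\mathcal Z$. This is because $r_1^{-2}r_2^{-2}$ and $r_k^{-4}r_{k'}^{-1}$ have $\mathcal Z$ norm $O(1/d)$.

Let $\Psi_k^{(2)},\Phi_k^{(2)}$ be the decaying solutions outside $S_k$ alone, with the isolated source and homogeneous boundary conditions. They induce data of size $O(|v|^2/d)$ on $S_{k'}$. By Lemma 2,
$$
\Psi^{(2)}=\sum_k\Psi_k^{(2)}+O(|v|^2/d),\qquad \Phi^{(2)}=\sum_k\Phi_k^{(2)}+O(|v|^2/d)\quad\text{in }\mathcal Y . \tag{21}
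$$

### B. An isolated hole at second order

Similar expansions for punctures can be found in Refs. [20]. Let $\theta$ be the angle between $n$ and the unit vector $e$ along $V_k$, and let $P_2=P_2(\cos\theta)$. We introduce
$$
\xi=\frac{1-u}{1+u}\in[0,1).
$$
In units with $a_k=1$, Eq. (17) gives
$$
(1+u)^{-6}\,|A^-[e]|^2\,r^2dr=\tfrac38(G_0+G_2P_2)\,d\xi,\qquad G_0=1+8\xi^2+\xi^4,\quad G_2=-1+10\xi^2-\xi^4 .
$$
Write
$$
\Psi_k^{(2)}=4|V_k|^2(1+u)\,\varphi,\qquad \Phi_k^{(2)}=4|V_k|^2(1-u)\,\eta,
$$
with $\varphi=\varphi_0+\varphi_2P_2$ and $\eta=\eta_0+\eta_2P_2$. Equations (3) become
$$
\mathcal L_l\,\varphi_l=\frac3{128}G_l,\qquad \mathcal L_l(\xi\eta_l)=-\frac{21}{128}\,\xi G_l,\qquad \mathcal L_l=-\frac{d^2}{d\xi^2}+\frac{4l(l+1)}{(1-\xi^2)^2}. \tag{22}
$$
The boundary conditions are $\varphi_l'(0)=0$, $\eta_l$ bounded at $\xi=0$, and $\varphi_l(1)=\eta_l(1)=0$. For $l=0$ we find
$$
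\varphi_0'=-\frac3{128}\Big(\xi+\frac83\xi^3+\frac15\xi^5\Big),\qquad \eta_0'=\frac{21}{128}\Big(\frac13\xi+\frac85\xi^3+\frac17\xi^5\Big). \tag{23}
$$
In particular $\varphi_0'(1)=-29/320$, $\eta_0'(1)=109/320$ and $\varphi_0(0)=9/320$.

At large distance $1-\xi\sim2a_k/r$. The second-order contributions of hole $k$ are therefore
$$
\frac{29}{40}m_k|V_k|^2\ \text{ to }M,\qquad \frac{69}{40}m_k|V_k|^2\ \text{ to }M_{\rm Kom},\qquad \frac9{40}m_k|V_k|^2\ \text{ to }M_k^{\rm irr}. \tag{24}
$$
As a check, the contribution to $E$ is the kinetic energy $\frac12m_k|V_k|^2$.

### C. The virial condition

**Theorem 3.** *For smaller $\varepsilon$ and larger $d_0$, and for each $d\ge d_0$, exactly one $v$ with $|v|\le\varepsilon$ and $\Omega>0$ satisfies the conditions (10). For this solution $M_k^{\rm irr}=m_k[1+O(1/d)]$, $U=O(d^{-3/2})$, and*
$$
\Omega^2=\frac m{d^3}\big[1+O(1/d)\big],\qquad E=-\frac{m_1m_2}{2d}\big[1+O(1/d)\big],\qquad J=\mu\sqrt{md}\,\big[1+O(1/d)\big].
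$$

*Proof.* Put $\mathcal V=M_{\rm Kom}-M$. At $v=0$, Eq. (15) gives
$$
M=m+\frac{m_1m_2}d,\qquad M_{\rm Kom}=m,\qquad M_k^{\rm irr}=m_k+\frac{m_1m_2}d,
$$
each up to $O(d^{-2})$. So $\mathcal V^{(0)}$ and $E^{(0)}$ both equal $-m_1m_2/d+O(d^{-2})$.

By Eq. (20), $\mathcal V^{(1)}$ and $E^{(1)}$ are $O(|v|/d)$. By Eqs. (8), (21) and (24), $\mathcal V^{(2)}$ and $2E^{(2)}$ both equal $m|U|^2+\mu s^2+O(|v|^2/d)$.

Uniqueness and the reflection $z\to-z$ give $P_z=0$. By Eqs. (9) and (20),
$$
\mathbf P=mU+O(|v|/d+|v|^3).
$$
The remainder is analytic, and its derivative is $O(d^{-1}+|v|^2)$. The equation $\mathbf P=0$ therefore has a unique small solution $U(s)$. It is analytic on a disc independent of $d$, and $U(s)=O(|s|/d+|s|^3)$.

The reflection $y\to-y$ maps the solution with parameters $(U_x,U_y,s)$ to the one with parameters $(U_x,-U_y,-s)$. It preserves the masses and the condition $\mathbf P=0$. Along $U=U(s)$, the functions $\mathcal V$ and $E$ are thus analytic in $s^2$, and
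$$
\mathcal V=-\frac{m_1m_2}d+\mu s^2+O\Big(\frac1{d^2}+\frac{s^2}d+s^4\Big),\qquad E=-\frac{m_1m_2}d+\frac\mu2s^2+O\Big(\frac1{d^2}+\frac{s^2}d+s^4\Big).
$$
The same Taylor coefficients give $d\mathcal V/d(s^2)=\mu+O(d^{-1}+s^2)>0$. Hence $\mathcal V$ has exactly one small positive root, $s^2=m/d+O(d^{-2})$. The formulas for $\Omega$, $U$, $E$ and $M_k^{\rm irr}$ follow.

Finally, $\bar A$ contributes $\mu ds$ to $J$ in Eq. (9). The rest of $A$ contributes $d\cdot O(|v|/d+|v|^3)=O(d^{-1/2})$. ∎

## VI. Isometry across the throats

The isometry $I$ of Ref. [1] fixes each throat pointwise, reverses its normal, and satisfies $I_*K=-K$. For continuous $K$ this forces $A_{rr}=0$ on the throats. We test this condition on the dipole
$$
Q_k=a_k\oint_{S_k}A_{rr}\cos\theta\,d\omega ,
$$
where $d\omega$ is the element of solid angle and $\theta$ is measured from $V_k$. If $V_k=0$, any axis may be used.

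**Theorem 4.** *There is a numerical constant $\Gamma>1/500$ such that the solutions of Theorem 2 satisfy*
$$
Q_k=-126\pi\,\Gamma\,|V_k|^3+O\Big(\frac{|v|}{d^2}+\frac{|v|^2}d+|v|^4\Big). \tag{25}
$$
*On the circular orbits of Theorem 3,*
$$
Q_k=-126\pi\,\Gamma\,\frac{m_{k'}^3}{(md)^{3/2}}+O(d^{-2}).
$$
*For large $d$, neither throat of these orbits admits the isometry.*

### A. An integral identity

Take $k=1$, use units with $a_1=1$, and write $r=r_1$. Let $T=A_1^C[e]$, where $e$ is the direction of $V_1$.

The tensor $T$ has zero flux against every Euclidean Killing vector. On $S_1$ this holds because the flux is conserved and $T=O(r^{-4})$. On $S_2$ it holds because $T$ is regular and divergence-free inside that sphere. Integrating by parts and using Eq. (7), we obtain
$$
\int_{\mathcal E}w^{-1}A:T=\frac12\int_{\mathcal E}LB:T=\sum_k\oint_{S_k}T(n,\zeta_k)=0 . \tag{26}
$$

For $1\le r\le d/2$, define
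$$
f_r=\oint A_{rr}\cos\theta\,d\omega,\qquad f_t=\oint A(n,e_\perp)\,d\omega .
$$
The fields $e$ and $r^2(n\cos\theta-e_\perp)$ are conformal Killing vectors; their fluxes are among the charges studied in Ref. [21]. Conservation shows that $r^2(f_r+f_t)$ and $r^4(f_r-f_t)$ are constant.

By Eq. (17), $f_r$ and $f_t$ therefore coincide with those of $pA_1^-[e]+qT$, for some constants $p,q=O(|v|)$. Evaluating $f_r$ at $r=1$ gives
$$
Q_1=-4\pi q .
$$
Moreover $\oint A:T\,d\omega=r^{-4}(3f_t-\frac92f_r)$. In any integral of $A:T$ against a radial weight on this shell, we may thus replace $A$ by $pA_1^-[e]+qT$.

From Eq. (17) we compute
$$
w_1^{-1}A_1^-[e]:T\;r^2dr=\frac3{16}\,\xi(1-\xi)^2\big[(1-3\xi+\xi^2)-(1+6\xi+\xi^2)P_2\big]\,d\xi, \tag{27}
$$
$$
\int_{r>1}w_1^{-1}|T|^2=30\pi\int_0^1\frac{(1-u)u^4}{(1+u)^7}\,du=\frac\pi{32}.
$$
The monopole factor in Eq. (27) is an exact derivative:
$$
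\xi(1-\xi)^2(1-3\xi+\xi^2)=H',\qquad H=\tfrac16\xi^2(1-\xi)^3(3-\xi).
$$
Since $H(0)=H(1)=0$, the integral of Eq. (27) over $r>1$ vanishes. Consequently
$$
\int_{1<r<d/2}w_1^{-1}A:T=\frac\pi{32}\,q+O(|v|d^{-3}). \tag{28}
$$

We now compare Eqs. (26) and (28). The region $r>d/2$ contributes $O(|v|d^{-5/2})$ to Eq. (26), by the Cauchy–Schwarz inequality. On $r\le d/2$, put $\kappa=(1-a_2/d)(1+a_2/d)^{-7}$. Equations (15), (20) and (21), applied to $w^{-1}=\Phi\Psi^{-7}$, give
$$
w^{-1}=\kappa\,w_1^{-1}+O(r/d^2)+4|V_1|^2w_1^{-1}(\eta-7\varphi)+O(|v|/d+|v|^3).
$$
We have $T\in L^1\cap L^2$, $rT\in L^2$ and $\|A\|_{L^2}\lesssim|v|$. So the two error terms contribute $O(|v|/d^2)$ and $O(|v|^2/d+|v|^4)$ to Eq. (26).

In the term containing $\eta-7\varphi$ we insert $A=2|V_1|A_1^-[e]+O(|v|/d+|v|^3)$, which holds in $L^2(r<d/2)$. Since $\kappa=1+O(1/d)$, Eq. (26) becomes
$$
\frac\pi{32}\,q=-8|V_1|^3\,\mathcal I+O\Big(\frac{|v|}{d^2}+\frac{|v|^2}d+|v|^4\Big),\qquad \mathcal I=\int_{r>1}w_1^{-1}(\eta-7\varphi)\,A_1^-[e]:T .
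$$
This is Eq. (25), with $\Gamma$ defined by $\mathcal I=-\frac{63\pi}{512}\Gamma$.

### B. Sign of the coefficient

Write $\varphi_2=\frac3{128}y_e$ and $\xi\eta_2=-\frac{21}{128}y_o$. By Eq. (22),
$$
\mathcal L_2y_e=G_2,\qquad\mathcal L_2y_o=\xi G_2,\qquad y_e'(0)=y_o(0)=y_e(1)=y_o(1)=0 .
$$
Insert Eqs. (23) and (27) in $\mathcal I$, and integrate the monopole term by parts. We get $\Gamma=\Gamma_0-\frac15\Gamma_2$, where
$$
\Gamma_0=\int_0^1H\Big(\frac43\xi+\frac{64}{15}\xi^3+\frac{12}{35}\xi^5\Big)d\xi=\frac1{252}+\frac{16}{4725}+\frac1{9900}=\frac{31}{4158},
$$
$$
\Gamma_2=\int_0^1(1-\xi)^2(1+6\xi+\xi^2)\,(y_o+\xi y_e)\,d\xi .
$$

We bound $\Gamma_2$ from above with the comparison functions
$$
\bar y_e=(1-\xi^2)^2\,\frac{\xi^2+\xi^4}4,\qquad \bar y_o=(1-\xi^2)^2\Big(\frac\xi{36}+\frac{\xi^3+\xi^5}4\Big).
$$
They satisfy the same boundary conditions as $y_e$ and $y_o$. On $[0,1]$,
$$
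\begin{aligned}
\mathcal L_2\bar y_e-G_2&=\tfrac12(1-\xi^2)^2+14\xi^4(1-\xi^2)\ge0,\\
\mathcal L_2\bar y_o-\xi G_2&=\xi\big(\tfrac12+\tfrac49\xi^2+\tfrac{35}2\xi^4-18\xi^6\big)\ge0 .
\end{aligned}
$$
The potential in $\mathcal L_2$ is positive, so the maximum principle gives $y_e\le\bar y_e$ and $y_o\le\bar y_o$.

The moments $\int_0^1(1-\xi)^2(1+6\xi+\xi^2)(1-\xi^2)^2\xi^j\,d\xi$ for $j=1,3,5$ are $109/630$, $431/13860$ and $823/90090$. Hence
$$
\Gamma_2\le\frac1{36}\cdot\frac{109}{630}+\frac12\Big(\frac{431}{13860}+\frac{823}{90090}\Big)<\frac1{40},\qquad \Gamma>\frac{31}{4158}-\frac1{200}>\frac1{500}.
$$
On the orbits of Theorem 3, $|V_k|=m_{k'}(md)^{-1/2}[1+O(1/d)]$. This completes the proof of Theorem 4. ∎

### C. Consequences

The obstruction does not depend on the virial condition. We have $\max_k|V_k|\gtrsim|v|$. So Eq. (25) excludes the isometry for all $C/d\le|v|\le\varepsilon$, provided $C$ is large and $\varepsilon$ is small.

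Allowing $K$ to be discontinuous does not help. If one reflects the solution anyway, its normal–normal component jumps by $2\Psi^{-6}A_{rr}$ across the throat. The momentum constraint then acquires a surface source.

For $\sigma=0$ the outgoing null expansion of a throat is $\Psi^{-6}A_{rr}$. The minimal throats of the GGB problem are therefore not apparent horizons. The choice $\sigma=1$ repairs this on one sheet. By Theorems 1–3, it gives smooth exact solutions of the constraints whose boundaries are marginally outer trapped and shear-free, with the same Keplerian limit.

## VII. Conclusions

The boundary value problem of Ref. [1] is not overdetermined on the exterior of the throats. Every admissible solution has a smooth extrinsic curvature, although the lapse vanishes on the boundary. For any fixed mass ratio and all large separations, a solution exists that satisfies the constraints exactly and meets the virial condition. Its frequency, binding energy and angular momentum have the Newtonian values up to relative errors $O(1/d)$.

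Cook's two objections thus have different outcomes. The radial derivative of the shift does vanish on the throats, contrary to his expectation. His conjecture that there is no regular isometric solution is correct on the branch constructed here, where the isometry fails at third order in the velocity.

These results have definite limits. The threshold $d_0$ is not computed, so we make no existence claim near the last stable orbit. Uniqueness and the failure of the isometry are proved only near the Misner–Lindquist solution, and other branches [14] are not excluded. We have not analyzed the iteration used in Ref. [2], and so do not explain the size of the correction found there. Finally, conformal flatness remains an approximation, since the other five Einstein equations are not imposed.
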